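\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\Cyc}{Cyc}
\DeclareMathOperator{\first}{first}

\begin{document}

\title[Coxeter groups have logspace normal forms]{Coxeter groups have normal forms\\ computable in logspace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Logspace normal form; Coxeter group; shortlex order; conjugacy problem; logspace embeddable; linear group}
\subjclass[2020]{20F10; 20F55; 68Q15}

\begin{abstract}
We prove that in every finitely generated Coxeter group the shortlex normal form can be computed in {\em logspace}. This answers a question of Diekert, Kausch and Lohrey. We also compute in logspace the shortlex least word in a conjugacy class, so the conjugacy problem of every such group is in logspace. Both results come from an algorithm that lists the convex hull of a path in the Cayley graph. Finally, we prove that every finitely generated linear group embeds in a group with a logspace normal form.
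\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A faithful matrix representation lets one test equality in a group with very little memory. It gives no obvious way to write an element back as a canonical word in the generators. Elder, Elston and Ostheimer \cite{EEO} began the systematic study of groups in which this second task can also be done in logarithmic space. In this article we show that all finitely generated Coxeter groups have this property, for the shortlex normal form.

\begin{defn}
A function between sets of words is {\em logspace computable} if it is computed by a deterministic Turing machine with a read-only input tape, a one-way write-only output tape, and a work tape of $O(\log n)$ cells on inputs of length $n$.
\end{defn}

\begin{defn}
Let $X$ be a finite symmetric generating set of a group $G$. A {\em logspace normal form} is a logspace computable map $X^*\to X^*$ which sends each word to a word for the same element, depending only on that element. A group is {\em logspace embeddable} if it is a subgroup of a group with a logspace normal form.
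\end{defn}

When $X$ is ordered, the {\em shortlex} word for an element is the lexicographically first of its shortest words. Throughout, $(W,S)$ is a fixed Coxeter system with $S$ finite and ordered, and constants may depend on it.

Finitely generated linear groups have logspace word problem, by Lipton and Zalcstein \cite{LZ} and Simon \cite{Simon}, and this includes $W$. Diekert, Kausch and Lohrey \cite{DKL} showed that the length of an element of $W$, and the set of letters in its reduced words, are logspace computable. They computed shortlex words in logspace when $W$ is right-angled. They posed the general case as an open problem, and it was left open even when all defining relations $(st)^m$ have $m$ even. We solve it.

\begin{thm}\label{thm:shortlex}
The shortlex normal form of $(W,S)$ is logspace computable.
\end{thm}

Krammer \cite{Krammer} solved the conjugacy problem of $W$ in polynomial time. For right-angled $W$ a logspace solution follows from the work of Diekert and Kausch on graph products \cite{DK}. We obtain one for all $W$, together with a normal form for conjugacy classes.

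\begin{thm}\label{thm:conj}
Given a word for $u\in W$, one can compute in logspace the shortlex least word representing a conjugate of $u$, together with a conjugating element. In particular the conjugacy problem of $W$ is decidable in logspace.
\end{thm}

It was shown in \cite{EEO} that finitely generated nilpotent groups are logspace embeddable, and later in \cite{MMNV} that they have logspace normal forms. Our third result extends the first of these statements to all linear groups.

\begin{thm}\label{thm:linear}
Every finitely generated linear group, over any field, is logspace embeddable.
\end{thm}

The shortlex word is found by a greedy walk in the Cayley graph, and the difficulty is to remember the current position. We show that every position which can occur is determined by boundedly many of the walls crossed by the input word, and that a word for it can be recovered from those walls in logspace. The first point rests on the finiteness theorem of Brink and Howlett \cite{BH}, which Niblo and Reeves \cite{NR} also used to bound families of crossing walls. For the second we sort the walls along a straight line, as in the construction of reflection orders \cite{Dyer}.

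Sections \ref{sec:tools} and \ref{sec:roots} collect facts about logspace arithmetic and about roots. In Section \ref{sec:hull} we list convex hulls. In Section \ref{sec:shortlex} we deduce Theorem \ref{thm:shortlex}, and also decide the Bruhat order. In Section \ref{sec:conj} we bound the number of cyclic shifts of an element and, using results of Marquis \cite{Mar1,Mar2}, prove Theorem \ref{thm:conj}. In Section \ref{sec:embed} we prove Theorem \ref{thm:linear}, and show that a logspace normal form does not force the conjugacy problem to be decidable.

Two related questions are not settled here. One is whether braid groups on four or more strands have logspace normal forms \cite{EEO,EK}; Theorem \ref{thm:linear} gives only that they are logspace embeddable. The other is whether every hyperbolic group has logspace word problem \cite{DKL}.

\section{Basic tools for logspace computation}\label{sec:tools}

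Logspace computable functions have outputs of polynomial length and are closed under composition \cite[Section 2]{EEO}. So an algorithm may treat a logspace computable list as part of its input, and may store a pointer to an entry of that list. We use this without further comment.

Let $m_{st}$ be the order of $st$, and let $m$ be the least common multiple of the finite $m_{st}$. Put $\theta=2\cos(\pi/m)$ and $R=\Z[\theta]$. Then $R$ contains $2\cos(\pi/m_{st})$ whenever $m_{st}$ is finite. We store an element of $R$ as its integer coordinates, in binary, with respect to a fixed $\Z$-basis.

The following lemma is standard; see \cite[Section 3]{DKL}.

\begin{lem}\label{lem:arith}
The following can be computed in logspace:
\begin{enumerate}
\item the sum and the product of a list of matrices of fixed size over $\Z$ or $R$;
\item the sign of an element of $R$.
\end{enumerate}
\end{lem}
\begin{proof}
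A matrix over $R$ may be regarded as a larger matrix over $\Z$. Its sums and products can be computed modulo any prime of $O(\log n)$ bits. Recovering an integer from its residues is in logspace, as is integer division \cite{CDL,HAB}. This gives (1).

A nonzero element of $R$ with $L$-bit coordinates has norm a nonzero integer, so its absolute value is at least $2^{-O(L)}$. Its sign is therefore determined by $O(L)$ binary digits of $\theta$, and these are logspace computable \cite{DP,Jer}.
\end{proof}

\section{Roots and inversion sets}\label{sec:roots}

Our reference for this section is \cite[Chapter 4]{BB}. Let $V$ be the real vector space with basis $\{\alpha_s \mid s\in S\}$ and symmetric bilinear form $B(\alpha_s,\alpha_t)=-\cos(\pi/m_{st})$, read as $-1$ when $m_{st}=\infty$. The group $W$ acts faithfully on $V$ and preserves $B$, with $s$ acting by $v\mapsto v-2B(\alpha_s,v)\alpha_s$.

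The {\em roots} are the vectors $\alpha=x\alpha_s$ with $x\in W$ and $s\in S$, and we write $r_\alpha=xsx\inv$. All roots lie in $\Lambda=\bigoplus_s R\alpha_s$. The coordinates of a root are either all nonnegative or all nonpositive, and we call it {\em positive} or {\em negative} accordingly. The generator $s$ permutes the positive roots other than $\alpha_s$.

We say that $\alpha$ is {\em positive} (or {\em negative}) {\em at $x$} if $x\inv\alpha$ is positive (or negative). The {\em inversion set} $N(x)$ consists of the positive roots that are negative at $x$. With $\ell$ the length function, we have:
\begin{itemize}
\item $|N(x)\mathbin{\triangle} N(y)|=\ell(x\inv y)$;
\item $N(x)$ and $N(xs)$ differ only in the positive root $\beta=\pm x\alpha_s$, and $xs=r_\beta x$;
\item $\ell(xs)>\ell(x)$ if and only if $x\alpha_s$ is positive;
\item if $\alpha_s\notin N(x)$, then $N(sx)=\{\alpha_s\}\sqcup sN(x)$.
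\end{itemize}

\begin{defn}
A root $\alpha$ {\em dominates} a root $\beta$ if $\beta$ is negative at every $x\in W$ at which $\alpha$ is negative. A positive root is {\em elementary} if it dominates no other positive root.
\end{defn}

Dominance is invariant under $W$, and $\alpha$ dominates $\beta$ exactly when $-\beta$ dominates $-\alpha$. Any positive root dominated by a member of $N(x)$ lies in $N(x)$. In particular each $\alpha_s$ is elementary, since $N(s)=\{\alpha_s\}$.

\begin{thm}[Brink and Howlett \cite{BH}; see also {\cite[Sections 4.5 and 4.7]{BB}}]\label{thm:BH}\
\begin{enumerate}
\item One of two positive roots $\alpha,\beta$ dominates the other if and only if $B(\alpha,\beta)\geq 1$.
\item If $\alpha,\beta\in N(x)$, then $B(\alpha,\beta)>-1$.
\item There is a finite set $A\subset(-1,1)$ containing every value in $(-1,1)$ that $B$ takes on a pair of roots.
\item The number $\kappa$ of elementary roots is finite.
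\end{enumerate}
\end{thm}

We assume that $0\in A$. The next lemma shows that an inversion set has a description of bounded size.

\begin{lem}\label{lem:max}
For every $z\in W$ there is a set $M\subseteq N(z)$ with $|M|\leq\kappa$ such that $N(z)$ is the set of positive roots dominated by some member of $M$.
\end{lem}
\begin{proof}
Along a reduced word for $z$ the roots of $N(z)$ enter the inversion set one at a time, so two distinct ones cannot dominate each other. Thus dominance partially orders $N(z)$. Let $M$ be the set of maximal elements. It remains to bound $|M|$.

The map $\beta\mapsto -z\inv\beta$ is a bijection $N(z)\to N(z\inv)$ that reverses dominance. The image of a member of $M$ therefore dominates no other member of $N(z\inv)$, and hence no other positive root. So it is elementary.
\end{proof}

We next recover $z$ from $N(z)$. Let $\rho$ be the linear functional on $V$ with $\rho(\alpha_s)=1$ for all $s$. For a finite set $D$ of roots, define
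$$h_D(v)=2\sum_{\beta\in D}B(\beta,v)-\rho(v).$$

\begin{lem}\label{lem:sort}
Let $D=N(z)$. Then $h_D$ is positive on $D$. List $D$ as $\beta_1,\dots,\beta_d$ so that the coordinate vectors of $\beta_i/h_D(\beta_i)$ increase lexicographically. Then
$$z=r_{\beta_d}\cdots r_{\beta_2}r_{\beta_1}.$$
\end{lem}
\begin{proof}
If $\ell(xs)>\ell(x)$, then $N(xs)=N(x)\sqcup\{x\alpha_s\}$ and
$$\rho((xs)\inv v)=\rho(x\inv v)-2B(x\alpha_s,v).$$
Induction on length gives the classical identity $h_D(v)=-\rho(z\inv v)$. So $h_D$ is positive on $D$ and negative on all other positive roots.

Distinct positive roots are not proportional, so the ordering of $D$ has no ties. Let $\xi$ be the functional taking the values $1,\varepsilon,\varepsilon^2,\dots$ on the ordered basis of $V$. For small $\varepsilon>0$, the positive numbers $\xi(\beta_i)/h_D(\beta_i)$ increase strictly with $i$. Given $0\leq k\leq d$, choose $\tau>0$ greater than the first $k$ of these numbers and less than the rest. The functional $\xi-\tau h_D$ vanishes on no root, and the positive roots on which it is negative are exactly $\beta_1,\dots,\beta_k$.

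We claim that if a functional $\eta$ vanishes on no root, and the set $E$ of positive roots on which it is negative is finite, then $E$ is an inversion set. We use induction on $|E|$. If $E$ is empty, then $E=N(1)$. Otherwise $E$ contains some $\alpha_s$. The set belonging to $\eta\circ s$ is $s(E\setminus\{\alpha_s\})$. By induction this is $N(x)$ for some $x$, and then $E=N(sx)$.

Hence there are $z_0=1,z_1,\dots,z_d=z$ with $N(z_k)=\{\beta_1,\dots,\beta_k\}$. Consecutive ones are at distance $1$, so $z_k=r_{\beta_k}z_{k-1}$.
\end{proof}

\section{Convex hulls}\label{sec:hull}

Let $w=s_1\cdots s_n$ be any word over $S$, and let $p_i\in W$ be the element represented by its prefix of length $i$. Let $\gamma_i$ be the positive one of the roots $\pm p_{i-1}\alpha_{s_i}$.

\begin{defn}
Put $\Psi(w)=\{\gamma_1,\dots,\gamma_n\}$. The {\em hull} of $w$ is
$$H(w)=\{z\in W \mid N(z)\subseteq\Psi(w)\}.$$
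\end{defn}

The set $N(p_i)$ consists of the roots occurring an odd number of times among $\gamma_1,\dots,\gamma_i$. So $H(w)$ contains every $p_i$. If $z$ lies on a geodesic from $x$ to $y$ in the Cayley graph, then $N(z)\subseteq N(x)\cup N(y)$. So $H(w)$ is {\em convex}: it contains every geodesic between two of its elements.

The list $\gamma_1,\dots,\gamma_n$ is logspace computable by Lemma \ref{lem:arith}. It follows that inversion sets and lengths of elements given by words can be computed in logspace, and that equality can be tested in logspace.

\begin{thm}\label{thm:hull}
There is a logspace algorithm which, on input $w$, outputs a list of words representing exactly the elements of $H(w)$.
\end{thm}
\begin{proof}
For $\beta\in\Psi(w)$, let $\first(\beta)$ be the least $i$ with $\gamma_i=\beta$. Then $\beta\in N(p_{\first(\beta)})$. We claim that for $\alpha,\beta\in\Psi(w)$,
\begin{equation}\label{eq:dom}
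\alpha\text{ dominates }\beta\iff B(\alpha,\beta)\geq1\text{ and }\first(\beta)\leq\first(\alpha).
\end{equation}
If $\alpha$ dominates $\beta$, then $\beta\in N(p_{\first(\alpha)})$, which gives the second condition. The first is Theorem \ref{thm:BH}(1). Conversely, suppose both conditions hold. Then one root dominates the other. If $\beta$ dominates $\alpha$, then $\first(\alpha)\leq\first(\beta)$ as well, so $\alpha=\beta$. This proves the claim.

The algorithm runs through all subsets $J\subseteq\{1,\dots,n\}$ with $|J|\leq\kappa$. One such subset takes $O(\log n)$ bits to store. For each $J$ it does the following.
\begin{enumerate}
\item Use \eqref{eq:dom} to list, without repetition, the set $D$ of roots in $\Psi(w)$ dominated by some $\gamma_j$ with $j\in J$.
\item Compute $h_D(\beta)\in R$ for each $\beta\in D$. If one of these values is not positive, go to the next $J$.
\item Sort $D$ as in Lemma \ref{lem:sort}. Two roots $\beta,\beta'$ are compared by the first nonzero coordinate of $h_D(\beta')\beta-h_D(\beta)\beta'$. The position of a root is found by counting the smaller ones.
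\item Form a word for $z=r_{\beta_d}\cdots r_{\beta_1}$, using $s_1\cdots s_{i-1}s_is_{i-1}\cdots s_1$ for $r_{\gamma_i}$.
\item Output this word if $N(z)\subseteq\Psi(w)$.
\end{enumerate}
Each step is a logspace computable function of $w$, $J$ and the earlier steps, by Lemma \ref{lem:arith}. So the whole algorithm runs in logspace.

Step (5) ensures that every output lies in $H(w)$. Conversely, let $z\in H(w)$, and let $J$ index the set $M$ of Lemma \ref{lem:max}. Then $D=N(z)$, and by Lemma \ref{lem:sort} a word for $z$ is output.
\end{proof}

\section{Shortlex normal forms}\label{sec:shortlex}

A pointer into the list of Theorem \ref{thm:hull} has $O(\log n)$ bits. Suppose we hold a pointer to $z$ and know that $zs\in H(w)$. We can then find a pointer to $zs$ by testing each entry of the list for equality with $zs$, and discard the old pointer. Thus a logspace algorithm can walk inside $H(w)$ for any number of steps.

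\begin{proof}[Proof of Theorem \ref{thm:shortlex}]
Let $w$ represent $g$. Start with a pointer to $z=1$. While $z\neq g$:
\begin{enumerate}
\item find the least $s\in S$ with $\ell(sz\inv g)<\ell(z\inv g)$;
\item output $s$, and replace $z$ by $zs$.
\end{enumerate}
The shortlex word for an element $x\neq1$ consists of the least $s$ with $\ell(sx)<\ell(x)$, followed by the shortlex word for $sx$. So the output is the shortlex word for $g$. Every value of $z$ lies on a geodesic from $1$ to $g$, and hence in $H(w)$. Therefore the algorithm runs in logspace.
\end{proof}

\begin{cor}
The Bruhat order of $W$ is decidable in logspace.
\end{cor}
\begin{proof}
To decide whether $u\leq v$, compute a reduced word $t_1\cdots t_d$ for $v$. Put $u_0=u$, and let $u_i$ be the shorter of $u_{i-1}$ and $t_iu_{i-1}$. By the lifting property \cite[Proposition 2.2.7]{BB}, we have $u_{i-1}\leq t_i\cdots t_d$ if and only if $u_i\leq t_{i+1}\cdots t_d$. So $u\leq v$ if and only if $u_d=1$.

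Write $u_i=z_i\inv u$. Then $z_i$ is $z_{i-1}$ or $z_{i-1}t_i$, and it lies on a geodesic from $1$ to $u$. So we can follow $z_i$ with a pointer into the hull of the input word for $u$.
\end{proof}

\section{The conjugacy problem}\label{sec:conj}

A {\em cyclic shift} replaces $v\in W$ by $svs\neq v$, where $s\in S$ and $\ell(svs)\leq\ell(v)$. It is {\em level} if $\ell(svs)=\ell(v)$. Let $\Cyc(u)$ be the set of elements obtained from $u$ by zero or more cyclic shifts.

In any cyclic shift, $sv$ or $vs$ is shorter than $v$. Otherwise $v\alpha_s$ would be positive and $sv\alpha_s$ negative, forcing $v\alpha_s=\alpha_s$ and hence $svs=v$.

We use the following results of Marquis. Part (1) is \cite[Theorem A(1)]{Mar1}. Part (2) is contained in Proposition A and Theorem B of \cite{Mar2}, together with the remark following that theorem.

\begin{thm}[Marquis]\label{thm:marquis}
There is a constant $c$ such that the following hold for every conjugacy class $\mathcal O$ of $W$, where $\mathcal O^{\min}$ is its set of elements of minimal length.
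\begin{enumerate}
\item For each $u\in\mathcal O$, the set $\Cyc(u)$ meets $\mathcal O^{\min}$.
\item Any element of $\mathcal O^{\min}$ can be obtained from any other by cyclic shifts and at most $c$ conjugations by longest elements of finite standard parabolic subgroups.
\end{enumerate}
\end{thm}

Our main task is to bound the number of cyclic shifts needed. We begin with a test for equality. Since there are finitely many elementary roots, we can fix an integer $q\geq 2$ such that no two of them are congruent modulo $q\Lambda$. Let $P$ be the order of the image of $W$ in the automorphism group of the finite group $\Lambda/q\Lambda$.

\begin{lem}\label{lem:rigid}
Let $v,v'\in W$. Suppose there is a bijection $N(v)\to N(v')$ which preserves residues modulo $q\Lambda$, and which preserves dominance in both directions. Then $v=v'$.
\end{lem}
\begin{proof}
We use induction on $\ell(v)=\ell(v')$, the case of length $0$ being clear. Choose $\alpha_s\in N(v)$, and let $\delta$ be its image. Since $\alpha_s$ is elementary, $\delta$ dominates no other member of $N(v')$, so $\delta$ is elementary too. The choice of $q$ gives $\delta=\alpha_s$.

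Now $N(sv)=s(N(v)\setminus\{\alpha_s\})$, and likewise for $v'$. The action of $s$ preserves congruence and dominance, so $sv=sv'$ by induction.
\end{proof}

\begin{prop}\label{prop:level}
There is a polynomial $Q$, with nonnegative coefficients, such that at most $Q(\ell(u))$ elements can be obtained from any $u\in W$ by level cyclic shifts.
\end{prop}
\begin{proof}
Put $n=\ell(u)$ and $N(u)=\{\beta_1,\dots,\beta_n\}$. For $a\in W$, write $u_a=a\inv ua$ and $I(a)=aN(u_a)$. Thus $I(a)$ is the set of roots that are positive at $a$ and negative at $ua$.

\smallskip\noindent{\em Step 1: the effect of a shift.}
Call the move from $a$ to $as$ {\em forward} if
$$\ell(su_a)<\ell(u_a)=\ell(su_as).$$
Every level shift of $u_a$ comes from a forward move or from the reverse of one. For a forward move we have
$$N(u_a)=\{\alpha_s\}\sqcup sN(su_a),\qquad N(u_{as})=N(su_a)\sqcup\{su_a\alpha_s\}.$$
Putting $\gamma=a\alpha_s$, it follows that
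$$I(as)=(I(a)\setminus\{\gamma\})\sqcup\{u\gamma\}.$$
Let $\delta\in I(a)\setminus\{\gamma\}$. At $as$ the root $\gamma$ is negative and $\delta$ is positive. At $ua$ the root $\delta$ is negative and $u\gamma$ is positive. Hence
\begin{equation}\label{eq:move}
\gamma\text{ does not dominate }\delta,\quad\text{and}\quad\delta\text{ does not dominate }u\gamma.
\end{equation}

Start at $a=1$ and follow the individual roots through any sequence of forward moves and their reverses. This produces a pair $(a,k)$ with $k\in\Z^n$ and
$$I(a)=\{u^{k_1}\beta_1,\dots,u^{k_n}\beta_n\}.$$
Call these pairs {\em states}, and call $u^{k_i}\beta_i$ the $i$th root of the state. The states form a connected graph, in which each edge is a forward move in one direction and changes one coordinate of $k$ by $1$. It suffices to count the elements $u_a$ that arise from states.

\smallskip\noindent{\em Step 2: differences of coordinates.}
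Let $D_{ij}$ be the set of values taken by $k_i-k_j$ on states. By connectedness it is an interval of integers containing $0$.

Suppose $d,d+1\in D_{ij}$. Some edge then joins a state with $k_i-k_j=d$ to one with $k_i-k_j=d+1$. In its forward direction it moves either the $i$th or the $j$th root. In both cases, \eqref{eq:move} and invariance under $u$ show that
$$u^d\beta_i\text{ does not dominate }\beta_j,\quad\text{and}\quad\beta_j\text{ does not dominate }u^{d+1}\beta_i.$$
This has two consequences.
\begin{itemize}
\item[(a)] If the $i$th root of a state dominates its $j$th root, then $k_i-k_j=\max D_{ij}$.
\item[(b)] If $d-1,d,d+1\in D_{ij}$, then $B(u^d\beta_i,\beta_j)\in A$.
\end{itemize}
For (b), take a state with $k_i-k_j=d$. Neither of its $i$th and $j$th roots dominates the other, and $a\inv$ carries both into $N(u_a)$. So Theorem \ref{thm:BH}(1)--(3) applies.

Call $i\neq j$ {\em linked} if in some state one of the $i$th and $j$th roots dominates the other. Put $r=|S|$ and $L=|A|^r+r$. We claim that linked indices satisfy $|k_i-k_j|\leq L$ in every state.

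The sequence $b_d=B(u^d\beta_i,\beta_j)$, for $d\in\Z$, satisfies the linear recurrence given by the characteristic polynomial of $u$. As $u$ is invertible, any $r$ consecutive terms determine the sequence in both directions. If $L$ consecutive terms lay in $A$, then two of the $|A|^r+1$ blocks of length $r$ among them would agree. The sequence would then be periodic, with all its terms in $A$. But $b_d\geq1$ for some $d$, because $i$ and $j$ are linked. By (b), the interval $D_{ij}$ therefore has fewer than $L$ interior points, and the claim follows.

\smallskip\noindent{\em Step 3: counting.}
A {\em cluster} is a connected component of the graph of linked pairs on $\{1,\dots,n\}$. Within a cluster, the coordinates of $k$ differ by at most $Ln$. Define $\hat k$ by subtracting from the coordinates in each cluster the multiple of $P$ that puts their minimum in $[0,P)$. All coordinates of $\hat k$ then lie in $[0,P+Ln)$.

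By Lemma \ref{lem:max} applied to $u_a$, each state has a set $M$ of at most $\kappa$ indices such that each of its roots is dominated by a root indexed by $M$. For $j$ in a cluster $C$ we have
$$\hat k_j=\max_{i\in M\cap C}\bigl(\hat k_i-\max D_{ij}\bigr).$$
Indeed, each term on the right is at most $\hat k_j$ by the definition of $D_{ij}$. Equality holds for an index $i\in M$ whose root dominates the $j$th root, by (a), and such an $i$ lies in $C$. So $\hat k$ is determined by the at most $\kappa$ pairs $(i,\hat k_i)$ with $i\in M$. It therefore takes at most $(1+n(P+Ln))^\kappa$ values.

Finally, let $(a,k)$ and $(a',k')$ be states with $\hat k=\hat k'$, such that $a$ and $a'$ act in the same way on $\Lambda/q\Lambda$. Consider the bijection
$$N(u_a)\to N(u_{a'}),\qquad a\inv u^{k_i}\beta_i\mapsto (a')\inv u^{k_i'}\beta_i.$$
It preserves residues, because $k_i\equiv k_i'\pmod P$. It also preserves dominance in both directions. For $i,j$ in one cluster this holds because $k_i-k_j=k_i'-k_j'$. For $i,j$ in different clusters, neither root dominates the other in any state. So $u_a=u_{a'}$ by Lemma \ref{lem:rigid}.

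We may therefore take $Q(n)=P\,(1+n(P+Ln))^\kappa$.
\end{proof}

\begin{prop}\label{prop:cyc}
There is a logspace algorithm which, given a word for $u$, lists words for elements $a$ such that the conjugates $a\inv ua$ include all of $\Cyc(u)$.
\end{prop}
\begin{proof}
Let the input word $w$ have length $n$. A shortest sequence of cyclic shifts from $u$ to a given element of $\Cyc(u)$ repeats no element, and the length drops at most $n$ times along it. By Proposition \ref{prop:level} it has at most $T=(n+1)Q(n)$ steps.

Let $C_j$ be the smallest convex set containing $u^i$ for all $|i|\leq j$. Suppose that $a\in C_j$, and that $u_{as}$ is a cyclic shift of $u_a$. Then $s$ begins a reduced word for $u_a$ or for $u_a\inv$. So $as$ lies on a geodesic from $a$ to $ua$ or to $u\inv a$. Since $u^{\pm1}C_j\subseteq C_{j+1}$, we get $as\in C_{j+1}$.

By induction, every element of $\Cyc(u)$ equals $u_a$ for some $a\in C_T$. The hull of the word $w^Tw^{-2T}$ is convex and contains $u^i$ for $|i|\leq T$, so it contains $C_T$. Apply Theorem \ref{thm:hull} to this word.
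\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conj}]
We build a list of conjugators, starting with the empty word. In one round, each entry $a$ is replaced by all the words $abx$, where
\begin{itemize}
\item $b$ runs through the list of Proposition \ref{prop:cyc} for $a\inv ua$, and
\item $x$ runs through fixed words for the longest elements of the finite standard parabolic subgroups, including the trivial subgroup.
\end{itemize}
A round is logspace computable, and so is the composition of $c+1$ rounds. After these rounds, Theorem \ref{thm:marquis} shows that the elements $a\inv ua$ include every conjugate of $u$ of minimal length.

Put each $a\inv ua$ in shortlex form using Theorem \ref{thm:shortlex}, and output the least result together with its conjugator. Two elements are conjugate exactly when these least words agree.
\end{proof}

\section{Logspace embeddable groups}\label{sec:embed}

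In this section we show that, for embeddability, canonical names may be used in place of canonical words.

\begin{defn}
A {\em logspace table} for a countable group $\Gamma$ assigns distinct binary strings, called {\em names}, to its elements, in such a way that one can do the following in logspace: recognize names, compute the name of an inverse, and compute the name of the product of a list of named elements.
\end{defn}

The next construction adapts the wreath product method of B.~H. Neumann and H. Neumann \cite{NN}.

\begin{thm}\label{thm:table}
A group $\Gamma$ with a logspace table embeds in a four-generator group with a logspace normal form.
\end{thm}
\begin{proof}
Let $K=\Gamma\wr\langle\sigma\rangle$ be the restricted wreath product with an infinite cyclic group. Write $\gamma[k]$ for the copy of $\gamma\in\Gamma$ in position $k$, so that $\sigma\gamma[k]\sigma\inv=\gamma[k+1]$. In the unrestricted wreath product, consider the function equal to $\gamma$ in positions $k\geq0$ and to $1$ elsewhere. Conjugation by it induces an automorphism $\phi_\gamma$ of $K$, and
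$$\phi_\gamma\phi_\delta=\phi_{\gamma\delta},\qquad\phi_\gamma(\sigma)=\gamma[0]\,\sigma.$$

Let $F$ be the free group on $a,b$. Regard names as positive words in $a,b$. For $y\in F$, put $\gamma_y=\gamma$ if $y$ is the name of $\gamma$, and put $\gamma_y=1$ if $y$ is not a name. Take a copy $K_y$ of $K$ for each $y\in F$, and form
$$G=\Bigl(\bigoplus_{y\in F}K_y\Bigr)\rtimes F(a,b,x),$$
where $F(a,b,x)$ is free of rank three. Here $a$ and $b$ permute the copies by left multiplication on the index, and $x$ acts on each $K_y$ by $\phi_{\gamma_y}$. Identify $K$ with $K_1$.

If $y$ is the name of $\gamma$, then $y\inv xy$ acts on $K_1$ by $\phi_\gamma$. So the word
$$\omega(\gamma)=(y\inv xy)\,\sigma\,(y\inv xy)\inv\,\sigma\inv$$
represents $\gamma[0]$. It follows that $G$ contains $\Gamma$ and is generated by $a,b,x,\sigma$.

An element of $G$ is given uniquely by some $g\in F(a,b,x)$ and its components $\bigl(\prod_k\gamma_{y,k}[k]\bigr)\sigma^{e_y}\in K_y$. We take as its normal form the word
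$$\prod_y\Bigl(y\Bigl(\prod_k\sigma^k\,\omega(\gamma_{y,k})\,\sigma^{-k}\Bigr)\sigma^{e_y}y\inv\Bigr)\cdot g.$$
Here $g$ and the $y$ are freely reduced, the $y$ are taken in shortlex order, and the $k$ in increasing order. Trivial components and trivial entries are omitted.

It remains to compute these data from a word $w$ of length $n$. Recall that free reduction is logspace computable \cite[Section 2]{EEO}. In $G$ we have
$$w=\prod_j\bigl(g_j\sigma^{\varepsilon_j}g_j\inv\bigr)\cdot g,$$
where $\sigma^{\varepsilon_j}$ is the $j$th letter of $w$ equal to $\sigma^{\pm1}$. The word $g_j$ is the prefix before this letter and $g$ is the whole word, both with all letters $\sigma^{\pm1}$ deleted.

Let $y_j\in F$ be the image of $g_j$ under $x\mapsto1$. Then $g_j\sigma g_j\inv$ is the element $\delta_j[0]\sigma$ of $K_{y_j}$, where $\delta_j$ is a product with one factor $\gamma_y^{\pm1}$ for each letter $x^{\pm1}$ of $g_j$, in order. In that factor, $y$ is the image in $F$ of the suffix of $g_j$ after the letter. So $y_j$ and the name of $\delta_j$ are logspace computable.

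Only the components with $y$ among the $y_j$ can be nontrivial. For such a $y$, scan the indices $j$ with $y_j=y$, keeping the running sum $e$ of their exponents $\varepsilon_j$. An index with $\varepsilon_j=1$ contributes $\delta_j$ in position $e$. One with $\varepsilon_j=-1$ contributes $\delta_j\inv$ in position $e-1$. The final value of $e$ is $e_y$. Each $\gamma_{y,k}$ is the ordered product of the contributions in position $k$, and is trivial if $|k|>n$. The table gives its name in logspace.
\end{proof}

Conversely, the normal form words of a group with a logspace normal form provide a logspace table. So a group is logspace embeddable if and only if it embeds in a group with a logspace table.

\begin{proof}[Proof of Theorem \ref{thm:linear}]
The entries of a finitely generated matrix group lie in a finite extension of a rational function field over the prime field. By restriction of scalars we may assume they lie in the rational function field itself. Append the inverse of the determinant as an extra diagonal entry, and choose a common denominator $f$ for the generators. This embeds the group in
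$$\Gamma=\mathrm{SL}_d\bigl(R_0[x_1,\dots,x_e,1/f]\bigr),$$
where $R_0$ is $\Z$ or $\Z/p\Z$, and $f$ is a nonzero polynomial over $R_0$. By Theorem \ref{thm:table} it suffices to give $\Gamma$ a logspace table.

Write an element of $\Gamma$ as $f^{-j}M$, with $M$ a polynomial matrix and $j\geq0$ least. Its name records $j$ and the largest degree occurring in $M$, both in unary, followed by all coefficients of $M$ up to that degree, in binary.

To multiply a list of polynomial matrices, lift their coefficients to $\Z$. Substitute $x_i=t^{E^{i-1}}$ and then $t=2^{E'}$, where $E$ and $E'$ are polynomially bounded and large enough to keep all monomials and coefficients apart. Lemma \ref{lem:arith} gives the product, and its coefficients are read off from the binary digits.

To cancel powers of $f$, we test divisibility of each entry by $f^i$, for every $i$ up to the exponent of the denominator. The first substitution turns $f$ into $t^h(\lambda-t\,g(t))$, with $\lambda\in R_0$ nonzero and $g$ a polynomial. As a power series,
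$$(\lambda-tg)\inv=\sum_{l\geq0}\lambda^{-l-1}t^lg^l.$$
Truncating this series gives the only possible quotient, using iterated sums, iterated products and integer division. We check the result by multiplying back.

Thus names of products are logspace computable. Inverses are given by adjugate matrices. A string in the correct format is a name exactly when $\det M=f^{jd}$ and $j$ is least, and both conditions can be tested by the same operations.
\end{proof}

\begin{cor}
Every braid group is logspace embeddable.
\end{cor}
\begin{proof}
Braid groups are linear \cite{Bigelow,KrammerBraid}.
\end{proof}

One way to separate logspace embeddable groups from groups with logspace normal forms, suggested in \cite{EEO}, would be to show that the latter have decidable conjugacy problem. Theorem \ref{thm:conj} notwithstanding, this is false.

\begin{prop}
There is a finitely presented group with a logspace normal form and undecidable conjugacy problem.
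\end{prop}
\begin{proof}
Miller \cite[Chapter III]{Miller} constructed a group $F\rtimes F'$ with undecidable conjugacy problem, where $F$ and $F'$ are free of finite rank. The group $F$ has a basis $z,x_1,\dots,x_k$. Each basis element of $F'$ fixes all the $x_i$ and sends $z$ to $vzv'$, for fixed words $v,v'$ in the $x_i$. Inverses of such automorphisms have the same form.

A composition of $n$ of these automorphisms sends $z$ to $v_n\cdots v_1zv_1'\cdots v_n'$, which is logspace computable. So we can move all letters from $F'$ to the right of an input word in logspace. Freely reducing the two parts gives a normal form.
\end{proof}

\end{document}
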